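\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{The Point Processes of a Relativistic GRW Theory\\ for Quantum Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\MMM}{\mathbb{M}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\Pot}{\mathcal{V}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Ret}{\mathcal{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scp}[2]{\langle #1|#2 \rangle}

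\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\newenvironment{proof}{\noindent\textit{Proof. }}{\hfill$\square$\medskip}
\newenvironment{proofthm}[1]{\noindent\textit{Proof of Theorem \ref{#1}. }}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We construct a collapse theory of Ghirardi--Rimini--Weber (GRW) type, with flash ontology, for relativistic quantum fields. The input is any quantum field theory, interacting or not, whose response to an external scalar field obeys Bogoliubov's axioms. The flashes form a point process governed by a positive-operator-valued measure on the Hilbert space of the field. Its law is Poincar\'e covariant, can be restarted from every Cauchy surface, and exactly forbids superluminal signaling. Under a bound on the work done by external fields, the mean energy is finite at all times. We verify all hypotheses for the Klein--Gordon field in $3+1$ dimensions and prove that the process has a GRW-type non-relativistic limit. As in Tumulka's model for Dirac particles, the initial data include seed flashes. We also prove a complementary no-go theorem: in a covariant, non-signaling flash law whose initial data supply no rest frame, the mean density of flashes does not depend on the state.
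\end{abstract}

\tableofcontents

\section{Introduction}

The GRW theory \cite{GRW86} replaces the measurement postulates of quantum mechanics by a stochastic law of collapse. In Bell's version \cite{Bell87}, matter consists of the space-time points at which collapses occur, now called flashes. Tumulka found a relativistic law for the flashes of $N$ non-interacting distinguishable Dirac particles \cite{Tum06}, known as rGRWf, and proved the existence of its point process in \cite{Tum09}. The latter paper asks whether the GRW theory extends to relativistic quantum field theory. That is the question we take up.

The particle model has since been extended to interacting particles \cite{Tum20}, and a version for identical particles has been announced \cite{Tum24}. For quantum fields, the known proposals produce infinite energy \cite{Pe90}, or introduce a new field that violates the spectrum condition \cite{Bed11,Pe15}, or use an evolution that does not preserve positivity \cite{Pic26}. Muci\~no, Okon, Sudarsky, and Wiedemann \cite{MOSW26} single out two ways forward: an explicit model that combines covariance, no-signaling, bounded energy increase, and standard degrees of freedom, or a deeper obstruction than the known one \cite{Myr17}. We obtain a result of each kind. What separates them is whether the initial data supply a rest frame.

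\begin{itemize}
\item For every quantum field theory obeying Bogoliubov's axioms there is a flash process with a covariant law that uses no foliation and permits no superluminal signals (Theorem~\ref{thm:exist}). No particle number or position operator enters. The mean energy stays finite if external fields do a controlled amount of work (Theorem~\ref{thm:energy}).
\item The hypotheses hold for the Klein--Gordon field in $3+1$ dimensions. There the energy drawn from the vacuum is smaller than every power of the ratio of Compton length to collapse length (Theorem~\ref{thm:KG}). As $c\to\infty$, the process converges to a GRW-type process for identical particles (Theorem~\ref{thm:NR}).
\item A covariant, non-signaling flash law that starts from a quantum state alone, on a surface that singles out no rest frame, has the same mean flash density in every state (Theorem~\ref{thm:nogo}). This theorem assumes no Markov property, no stability of the vacuum, and no bound on the energy produced.
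\end{itemize}

The proofs are non-perturbative. Three limitations should be stated at the outset. First, no interacting quantum field theory in $3+1$ dimensions has been constructed rigorously, so for such theories our hypotheses remain axioms. Second, the energy bound holds at every time but is not uniform in time. Third, a collapse takes a short but nonzero time, and the state on a surface that cuts through a collapse in progress carries one extra two-valued index for it. On all other surfaces the state is an ordinary vector of the field theory.

\subsection{Physical Motivation}

A GRW collapse has a width $\sigma$, and a width refers to a rest frame. A Lorentz invariant smearing function extends along the entire light cone. Averaging over frames is no remedy, because the set of frames has infinite invariant volume. These facts lie behind the divergent energy production of field theoretic collapse models.

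In rGRWf the frame comes from the past: a flash at $x$ whose predecessor lies at $y$ is smeared in the frame of $x-y$. We keep this idea but drop the assignment of flashes to particles. The frame at $x$ will be determined jointly by suitable earlier flashes. The occasions for collapse form a Poisson process, and each is a yes--no question about the presence of matter, as in Piccione's collapse point models \cite{Pic23,Pic26}. The resulting collapses can overlap, and there may be no consistent way to order them in time. We will not need to order them, because Bogoliubov's causality condition allows a single formula for all of them together.

We use the following notation. $\MMM$ is Minkowski space-time with signature $(+,-,-,-)$, and $\hbar=c=1$ except in Section~\ref{sec:NR}. For timelike $\xi$ we put $|\xi|=(\xi\cdot\xi)^{1/2}$. A \emph{frame} is a future-pointing unit vector, and $e_0=(1,0,0,0)$. The causal future and past are $J^\pm$, and $R$ is a \emph{past set} if $J^-(R)\subseteq R$. Poincar\'e transformations are proper and orthochronous. $\Hilbert$ is a separable Hilbert space, operator integrals are weak, and POVM means positive-operator-valued measure. We put $\Pot=C_0^\infty(\MMM,\RRR)$. A subset of $\Pot$ is \emph{bounded} if its elements are supported in one compact set and each derivative is uniformly bounded.

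\section{Scheme of the Theory}

This section introduces the ingredients. The process itself is defined in Section~\ref{sec:rigorous}.

\subsection{The Quantum Field}

We work in the Heisenberg picture of the given field theory, so its interactions are contained in the representation $U$ of the Poincar\'e group (or its covering group) on $\Hilbert$. We need to know how the theory responds when an external field $V\in\Pot$ is coupled to a local scalar observable, which one should think of as the mass density. The response is described by a scattering operator $S(V)$.

\begin{ass}\label{ass:S}
For every $V\in\Pot$ we are given a unitary $S(V)$ on $\Hilbert$, with $S(0)=I$, such that:
\begin{itemize}
\item[(i)] $U(g)S(V)U(g)^*=S(V\circ g^{-1})$ for all Poincar\'e transformations $g$;
\item[(ii)] if $\supp V_1\cap J^-(\supp V_2)=\emptyset$, then for every $V\in\Pot$,
\be\label{causal}
S(V_1+V+V_2)=S(V_1+V)\,S(V)^{-1}\,S(V+V_2)\,;
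\ee
\item[(iii)] $S(V)$ is strongly continuous when $V$ depends smoothly on finitely many parameters, with locally uniformly compact support.
\end{itemize}
\end{ass}

These are Bogoliubov's axioms \cite{BS}, and they take the place of the interaction-local hypersurface evolution assumed in \cite{Tum20}. They hold order by order in renormalized perturbation theory \cite{EG73}. Unitarity and \eqref{causal} are also known non-perturbatively for the sine-Gordon interaction in two dimensions \cite{BFR}.

\subsection{The Simplest Case: One Test}

Fix $\sigma>0$ and $\theta\in\RRR$. Fix also a rotation invariant \emph{profile} $f\in\Pot$ supported in the interior of the double cone $J^+(0)\cap J^-(2\sigma e_0)$.

A \emph{test} $j$ is a pair $(x_j,u_j)$ of a point and a frame. We call $x_j$ its \emph{base} and $y_j=x_j+2\sigma u_j$ its \emph{tip}. Its profile is $f_j=f\circ g^{-1}$, where $g$ is any Poincar\'e transformation carrying $(0,e_0)$ to $(x_j,u_j)$. A test has an outcome $a\in\{0,1\}$. If no other test is nearby, the collapse operator for outcome $a$ is
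\be\label{onetest}
L_a=\tfrac12\sum_{s=\pm1}s^a\,\E^{\I\theta s}\,S(sf_j)\,.
\ee
Clearly $L_0^*L_0+L_1^*L_1=I$. The outcome $1$ means that there is a \emph{flash} $(y_j,u_j)$, located at the tip and labeled by the frame. The reason for this reading is that $\E^{\pm\I\theta}S(\pm f_j)$ will be approximately $\E^{\mp\I\hat N}$, where $\hat N$ is a smeared particle number near the test. Then $L_1\approx-\I\sin\hat N$, which vanishes in the absence of matter.

\subsection{Past-Dependent Frames}

Fix constants $0<T<T'\le\infty$ and $\gamma>1$. A flash $(y,v)$ is a \emph{parent} of the point $x$ if $x-y$ is future-pointing timelike and
\be\label{parent}
T\le|x-y|\le T'\,,\qquad v\cdot(x-y)\le\gamma\,|x-y|\,.
\ee
If $x$ has a parent in the finite set $F$ of flashes, we set
\be\label{frame}
u(x|F)=\frac{\xi}{|\xi|}\,,\qquad \xi=\sum_{\text{parents }(y,v)\in F}(x-y)\,.
\ee
For one parent this is the rule of rGRWf. If all parents lie within distance $d$ of a timelike line through $x$, then $u(x|F)$ moves with speed at most $d/T$ relative to that line. So the frame follows the matter that has been flashing. For $T'<\infty$ every flash, including every seed, ceases to be a parent after a finite time.

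Finally, fix $\nu>0$. Points are sprinkled into space-time as a Poisson process of intensity $\nu$. A sprinkled point $x$ that has a parent becomes the base of the test $(x,u(x|F))$. At a sprinkled point without parents, nothing happens.

\section{Rigorous Treatment of the Scheme}\label{sec:rigorous}

\subsection{Abstract Definition of the Flash Process}

For a finite set $P$ of tests, let $\Hilbert_P$ be the space of functions $\Psi:\{\pm1\}^P\to\Hilbert$ with $\|\Psi\|^2=2^{-\#P}\sum_s\|\Psi(s)\|^2$. In particular $\Hilbert_\emptyset=\Hilbert$. Write
\[
V_P=\sum_{j\in P}s_jf_j\,.
\]

Let $\Sigma_0$ be a Cauchy surface, $R_0=J^-(\Sigma_0)$, and $V\in\Pot$ an external field. An \emph{initial datum} on $\Sigma_0$ consists of a finite set $F_0$ of \emph{seed flashes} in $R_0$, a finite set $P_0$ of tests with base in $R_0$ and tip outside $R_0$, and a unit vector $\Psi_0\in\Hilbert_{P_0}$. It is \emph{standard} if $P_0=\emptyset$. In that case we write $\Psi_0=S(V)\psi$, so that $\psi\in\Hilbert$ is the incoming Heisenberg state.

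Let $Z$ be the causal future of a compact set containing the seeds and the bases of $P_0$. No point outside $Z$ can ever have a parent, so we sprinkle only $Z\setminus R_0$. The choice of the compact set has no effect on the tests and flashes. A \emph{region} is a Borel past set $R\supseteq R_0$ such that $R\cap Z$ is bounded. For example, $J^-(\Sigma)$ is a region for every Cauchy surface $\Sigma\subseteq J^+(\Sigma_0)$.

A \emph{record} in a region $R$ is a triple $r=(X,B,a)$. Here $X$ is a finite subset of $(R\cap Z)\setminus R_0$, $B$ is a finite set of tests, and $a$ assigns an outcome to each test in the set $D\subseteq B$ of those whose tip lies in $R$. We require that
\[
B=P_0\cup\bigl\{(x,u(x|F)):x\in X\text{ has a parent in }F\bigr\}\,,
\]
where
\[
F=F_0\cup\{(y_j,u_j):j\in D,\ a_j=1\}\,.
\]
The tests in $D$ are \emph{done}, and those in $P=B\setminus D$ are \emph{pending}. Parents of $x$ lie in the past of $x$. Hence a record restricts to a record in every smaller region. For the same reason, running through $X$ in causal order shows that there are at most $2^{\#X+\#P_0}$ records with given $X$. A \emph{history} is a family of records $r_R$, one for each region, that is consistent under restriction.

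With a record we associate the operator $L_R(r):\Hilbert_{P_0}\to\Hilbert_P$ given by
\begin{multline}\label{Ldef}
\bigl(L_R(r)\Psi\bigr)(s_P)=2^{-\#D}\sum_{s_D}\ \prod_{j\in D}s_j^{a_j}\prod_{j\in B\setminus P_0}\E^{\I\theta s_j}\ \times\\
\times\ S(V+V_B)\,S(V+V_{P_0})^{-1}\,\Psi(s_{P_0})\,.
\end{multline}
For a standard datum, a single completed test, and $V=0$, this is \eqref{onetest}. Let $\Pi_R$ be the distribution of the Poisson process of intensity $\nu$ on $(R\cap Z)\setminus R_0$.

\begin{defn}\label{def:process}
A \textbf{flash process} with the given initial datum and external field is a random history such that, for every region $R$ and every measurable set $A$ of records in $R$,
\be\label{Pdef}
\PPP(r_R\in A)=\int\Pi_R(\D X)\sum_{r=(X,B,a)\in A}\bigl\|L_R(r)\Psi_0\bigr\|^2\,.
\ee
\end{defn}

\subsection{Existence Theorem}

\begin{thm}\label{thm:exist}
Under Assumption~\ref{ass:S}, the following hold for every initial datum and every $V\in\Pot$.
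\begin{itemize}
\item[(a)] (Existence.) A flash process exists. Its distribution is unique and equals $\scp{\Psi_0}{G(\cdot)\Psi_0}$ for a POVM $G$ that does not depend on $\Psi_0$. Only finitely many flashes lie in the past of any Cauchy surface.
\item[(b)] (Poincar\'e covariance.) If $\Sigma_0,F_0,P_0$, and $V$ are transformed by $g$ and $\Psi_0$ by $U(g)$, then the random history is transformed by $g$.
\item[(c)] (Strong covariance.) Let $\Sigma\subseteq J^+(\Sigma_0)$ be a Cauchy surface and $R=J^-(\Sigma)$. Conditionally on $r_R$, the rest of the history is a flash process with the initial datum
\[
\bigl(F,\ P,\ L_R(r_R)\Psi_0/\|L_R(r_R)\Psi_0\|\bigr)\quad\text{on }\Sigma\,.
\]
\item[(d)] (No signaling.) Let the datum be standard, with $\psi$ fixed, and let $Q$ be a Borel past set with $Q\cap Z$ bounded. The distribution of the flashes in $Q$ depends on $V$ only through $V|_Q$. Moreover, for $V=0$ and every event $A$ concerning these flashes, $G(A)$ commutes with every $S(V')$ such that $\supp V'$ is disjoint from $Q\cup J^+(\Sigma_0)$.
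\end{itemize}
\end{thm}

Part (c) is Dowker's criterion, reported in \cite[Section~4.2]{Tum09}, for a law to involve no notion of simultaneity. Part (d) is called microscopic parameter independence in \cite{Tum20}.

For regions $R\subseteq R'$ and a record $r'$ in $R'$, define $L_{R,R'}(r')$ by \eqref{Ldef}, treating the flashes and pending tests of $r'|_R$ as initial data and retaining only those tests that are not done in $R$. Thus $L_R=L_{R_0,R}$.

\begin{lemma}\label{lemma:compose}
For regions $R\subseteq R'\subseteq R''$ and any record in $R''$,
\be\label{compose}
L_{R,R''}=L_{R',R''}\,L_{R,R'}\,,
\ee
each operator being evaluated on the appropriate restriction.
\end{lemma}

\begin{proof}
Let $D$ be the set of tests done in $R'$ but not in $R$, let $P$ be the set of those pending in $R'$, and let $B$ be the set of those based in $R''\setminus R'$. Since $R'$ is a past set, it contains the past of each tip in $D$, and it is disjoint from the future of each base in $B$. Thus
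\[
J^-(\supp V_D)\subseteq R'\,,\qquad \supp V_B\cap R'=\emptyset\,.
\]
By \eqref{causal},
\[
S(V+V_P+V_B)\,S(V+V_P)^{-1}\,S(V+V_P+V_D)=S(V+V_P+V_B+V_D)
\]
for all values of the signs. The sums and scalar factors on the two sides of \eqref{compose} agree term by term.
\end{proof}

\begin{lemma}\label{lemma:norm}
Let $R\subseteq R'$ be regions, $r$ a record in $R$, and $X'\subset(R'\cap Z)\setminus R$ a finite set. Then
\be\label{norm}
\sum_{r'}L_{R,R'}(r')^*\,L_{R,R'}(r')=I\,,
\ee
where $r'$ runs through the extensions of $r$ whose additional sprinkled points are $X'$.
\end{lemma}

\begin{proof}
Enumerate $X'=\{x_1,\ldots,x_n\}$ so that $x_i\in J^-(x_k)$ implies $i\le k$. Put
\[
Q_k=R\cup J^-(x_1)\cup\cdots\cup J^-(x_k)\,,\qquad Q_k^\circ=Q_k\setminus\{x_k\}\,.
\]
No other point of $Q_k$ has $x_k$ in its past, so $Q_k^\circ$ is a region too. By Lemma~\ref{lemma:compose}, it suffices to prove \eqref{norm} for each step of the chain
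\[
R\subseteq Q_1^\circ\subseteq Q_1\subseteq Q_2^\circ\subseteq\cdots\subseteq Q_n\subseteq R'\,,
\]
and then to sum over the outcomes from the last step to the first.

In a step that adds no sprinkled point, the two factors $S$ in \eqref{Ldef} cancel. The operators then take the Fourier coefficients of $\Psi$ in the signs of those pending tests whose tips are reached, and all outcomes of these tests occur. So \eqref{norm} is Parseval's identity.

In the step from $Q_k^\circ$ to $Q_k$, all parents of $x_k$ lie in $Q_k^\circ$, because $T>0$. So the new test $j$, if there is one, is determined by the earlier record. It is pending in $Q_k$. With $P$ the previously pending tests, the map
\[
\Psi\mapsto\E^{\I\theta s_j}S(V+V_P+s_jf_j)\,S(V+V_P)^{-1}\Psi
\]
is an isometry from $\Hilbert_P$ to $\Hilbert_{P\cup\{j\}}$. If some tips happen to coincide with $x_k$, this map is followed by Fourier coefficients as before. Again \eqref{norm} holds.
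\end{proof}

\begin{proofthm}{thm:exist}
(a) The profile $f_j$ depends smoothly on $(x_j,u_j)$, and \eqref{frame} is measurable. By Assumption~\ref{ass:S}(iii), $L_R(r)$ is therefore weakly measurable in $r$. By Lemma~\ref{lemma:norm},
\[
G_R(A)=\int\Pi_R(\D X)\sum_{r=(X,B,a)\in A}L_R(r)^*L_R(r)
\]
is a POVM on the records in $R$. For $R\subseteq R'$, the Poisson points in $R$ and in $R'\setminus R$ are independent, so Lemmas~\ref{lemma:compose} and \ref{lemma:norm} show that $G_R$ is a marginal of $G_{R'}$.

The regions $R_n=R_0\cup\{x^0\le n\}$, $n\ge1$, have the property that every region meets $Z$ inside some $R_n$. Hence a history amounts to a consistent sequence of records in the $R_n$. Records form standard Borel spaces. By the Kolmogorov extension theorem for POVMs \cite[Theorem~1]{Tum09}, a consistent sequence of POVMs on the finite powers of such a space extends uniquely to the infinite power, and so do the associated probability measures. This gives $G$ and uniqueness. The last claim holds because every record is finite.

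(b) The notions of region, parent, and record, the rule \eqref{frame}, and the Poisson process are covariant. So is \eqref{Ldef}, by Assumption~\ref{ass:S}(i). Now use uniqueness.

(c) For a region $R'\supseteq R$, insert $L_{R'}=L_{R,R'}L_R$ into \eqref{Pdef} and divide by $\|L_R\Psi_0\|^2$. The result is \eqref{Pdef} for the stated datum on $\Sigma$.

(d) Take $R=R_0\cup Q$. Every test that is done in $R$ has its tip in $Q$, so $J^-(\supp V_D)$ lies in the interior of $Q$. If $V'$ vanishes on $Q$, then \eqref{causal} gives
\[
S(V+V'+V_P+V_D)=\bigl[S(V+V'+V_P)\,S(V+V_P)^{-1}\bigr]\,S(V+V_P+V_D)\,.
\]
The bracket is unitary and does not depend on $s_D$. Hence replacing $V$ by $V+V'$ at fixed $\psi$ does not change $\|(L_R\Psi_0)(s_P)\|$. This proves the first claim.

If $\supp V'$ is also disjoint from $J^+(\Sigma_0)$, then $S(V'+V_B)=S(V_B)S(V')$. So the process with external field $V'$ and state $\psi$ is the process with external field $0$ and state $S(V')\psi$. By the first claim, $S(V')^*G(A)S(V')=G(A)$.
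\end{proofthm}

\subsection{Finiteness of the Energy}

Let $H\ge0$ be the generator of time translations.

\begin{ass}\label{ass:H}
For every bounded $\mathfrak B\subset\Pot$ there is a $C\ge1$ such that, for all $n$, all $V_1,\ldots,V_n\in\mathfrak B$, and all $\psi$ in the domain of $H^{1/2}$,
\[
\|(1+H)^{1/2}S(V_1+\cdots+V_n)\psi\|\le C^n\,\|(1+H)^{1/2}\psi\|\,.
\]
\end{ass}

For a standard datum and $V=0$, the mean energy of the state reached on a region $R$ is
\be\label{Edef}
\mathcal E_R=\int\Pi_R(\D X)\sum_{r=(X,B,a)}\|H^{1/2}L_R(r)\psi\|^2\,.
\ee
It includes the full effect of the pending tests.

\begin{thm}\label{thm:energy}
Under Assumptions~\ref{ass:S} and \ref{ass:H}, if $\psi$ has finite mean energy, then $\mathcal E_R<\infty$ for every region $R$.
\end{thm}

\begin{proof}
By the reverse triangle inequality, the frame \eqref{frame} satisfies
\be\label{convex}
u^0\le\max_{\text{parents}}\frac{x^0-y^0}{|x-y|}\le2\gamma\max_{\text{parents}}v^0\,.
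\ee
Every parent is earlier than $x$ by a coordinate time of at least $T$. Since $R\cap Z$ is bounded, only boundedly many generations fit into it. So the tests that can occur in $R$ have bases and frames in a compact set, and their profiles $\pm f_j$ lie in a bounded set $\mathfrak B$.

For $\#X=n$ there are at most $2^n$ records. Each $(L_R(r)\psi)(s_P)$ is an average of vectors $S(V_B)\psi$ with coefficients of modulus one. The integrand of \eqref{Edef} is thus at most $(2C^2)^n\|(1+H)^{1/2}\psi\|^2$. A Poisson variable has finite exponential moments.
\end{proof}

\section{Concrete Specification}

\subsection{The Klein--Gordon Field}

Let $\phi$ be the real scalar field with inverse Compton length $\kappa$, in units such that $\kappa\ge1$. Its Hilbert space is the bosonic Fock space over $L^2(\RRR^3)$, with vacuum $\Omega$, annihilation operators $a(k)$, and number operator $\hat N$. In the external field $V$ it obeys
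\be\label{KG}
(\Box+\kappa^2+V)\phi_V=0\,.
\ee
We take the profile to be $f=\kappa h$ with a fixed $h\in\Pot$.

\begin{thm}\label{thm:KG}
There are operators $S(V)$ that implement the scattering for \eqref{KG} and satisfy Assumptions~\ref{ass:S} and \ref{ass:H}. Moreover, let $\psi=\Omega$, and keep $h$, the seeds, and the constants $\sigma,\nu,\gamma,T,T'$ fixed. Then for every region $R$ and every $N$,
\be\label{vacuum}
\mathcal E_R=O(\kappa^{-N})\qquad(\kappa\to\infty)\,.
\ee
\end{thm}

For nucleons and the GRW length $\sigma\approx10^{-7}\,$m, the dimensionless parameter $\kappa\sigma$ is about $5\times10^8$.

That $S(V)$ exists and is covariant and causal up to phases is classical \cite{Bel76}, and causal phases are constructed in \cite{BF21}. The sums in \eqref{Ldef} are sensitive to phases, so we need a choice that is causal and covariant at once. We obtain it by parallel transport, an idea used for fermions in \cite{LM96}.

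For $k\in\RRR^3$ let $\omega_k=(\kappa^2+|k|^2)^{1/2}$. In Minkowski products, $k$ stands for $(\omega_k,k)$. Let
\[
e_k(x)=(2\pi)^{-3/2}(2\omega_k)^{-1/2}\,\E^{-\I k\cdot x}\,,
\]
and let $\varphi_k=e_kw_k$ be the solution of \eqref{KG} with $w_k=1$ in the far past. Then
\[
\phi_V=\int\D^3k\,\bigl(a(k)\varphi_k+a(k)^*\bar\varphi_k\bigr)\,.
\]
Write $w^{(1)}_k$ for the part of $w_k$ that is linear in $V$.

\begin{lemma}\label{lemma:modes}
The following estimates hold uniformly on bounded time intervals.
\begin{itemize}
\item[(a)] Let $V=\kappa(h_1+\cdots+h_n)$ with the $h_i$ in a bounded set $\mathfrak B$. Each space-time derivative of $w_k$ is bounded by $C^n$, with $C$ independent of $n$, $k$, and $\kappa$.
\item[(b)] For fixed $\kappa$ and $V$, as $k\to\infty$,
\begin{gather*}
w_k-1=O(\omega_k^{-1})\,,\qquad w_k-1-w_k^{(1)}=O(\omega_k^{-2})\,,\\
|w_k|^2-1-2\Re w_k^{(1)}=O(\omega_k^{-3})\,.
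\end{gather*}
The same holds for all space-time derivatives, and for derivatives with respect to parameters on which $V$ depends smoothly.
\item[(c)] For $V=\kappa h$ and fixed $k$, as $\kappa\to\infty$,
\[
w_k(t,q)\to\exp\Bigl(-\tfrac{\I}{2}\int_{-\infty}^th(t',q)\,\D t'\Bigr)\,,
\]
uniformly for $h$ in a bounded set.
\end{itemize}
\end{lemma}

\begin{proof}
The equation for $w_k$ is
\be\label{weq}
(\Box-2\I k\cdot\partial+V)\,w_k=0\,.
\ee
Equivalently, $w_k=1-\Ret_k(Vw_k)$, where $\Ret_k$ is the retarded inverse of $\Box-2\I k\cdot\partial$. After a spatial Fourier transformation,
\[
\widehat{\Ret_kF}(t,p)=\int_{-\infty}^t\E^{\I\omega_k(t-t')}\,\frac{\sin\omega_{k+p}(t-t')}{\omega_{k+p}}\,\hat F(t',p)\,\D t'\,.
\]
Let $\|F\|_r(t)$ be the sum of the spatial $L^2$ norms, at time $t$, of the space-time derivatives of $F$ of order at most $r$. The operator $\Ret_k$ commutes with derivatives, and $\omega_{k+p}\ge\kappa$ as well as $\omega_{k+p}\ge\omega_k/(1+|p|)$. Therefore
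\[
\|\Ret_kF\|_r(t)\le\frac1\kappa\int_{-\infty}^t\|F\|_r\,\D t'\,,\qquad
\|\Ret_kF\|_r(t)\le\frac{C}{\omega_k}\int_{-\infty}^t\|F\|_{r+1}\,\D t'\,.
\]
The first inequality gives $\|w_k-1\|_r(t)\le Cn\int^t(1+\|w_k-1\|_r)\,\D t'$, where the integration starts at the earliest time in the supports of $\mathfrak B$. Gronwall's inequality and Sobolev embedding yield (a). Parameter derivatives of $w_k$ satisfy the same integral equation with inhomogeneous terms already estimated, so they are bounded as well.

The second inequality gives the first two estimates in (b), since
\[
w_k-1-w_k^{(1)}=-\Ret_k\bigl(V(w_k-1)\bigr)\,.
\]
For the third, multiply \eqref{weq} by $\bar w_k$ and take the imaginary part to get $k\cdot\partial|w_k|^2=\Im(\bar w_k\Box w_k)$. Subtracting the part linear in $V$,
\[
k\cdot\partial\bigl(|w_k|^2-1-2\Re w_k^{(1)}\bigr)=\Im\Bigl((\bar w_k-1)\Box w_k+\Box(w_k-1-w_k^{(1)})\Bigr)\,.
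\]
The right side is $O(\omega_k^{-2})$. Integration along the straight line with direction $k$ gains another factor $\omega_k^{-1}$.

For (c), divide \eqref{weq} by $\kappa$. By (a), $\partial_tw_k+\tfrac\I2hw_k=O(\kappa^{-1})$. Integrate in $t$.
\end{proof}

The outgoing annihilation operators are $a^{\rm out}=\alpha a+\beta a^*$, with kernels
\be\label{ab}
(\alpha-1)(p,k)=-\I\int V\,\bar e_p\,e_kw_k\,\D^4x\,,\qquad
\beta(p,k)=-\I\int V\,\bar e_p\,\bar e_k\bar w_k\,\D^4x\,.
\ee
Let $V$ be as in Lemma~\ref{lemma:modes}(a). Integrate by parts, in space for $\alpha$ and in time for $\beta$, and use $\kappa\le(\omega_p\omega_k)^{1/2}$. For every $N$ this gives
\be\label{abbound}
|(\alpha-1)(p,k)|\le\frac{C^n}{(1+|p-k|)^N}\,,\qquad
|\beta(p,k)|\le\frac{C^n}{(\omega_p+\omega_k)^N}\,,
\ee
with $C$ independent of $\kappa$. By Schur's test and integration, respectively,
\be\label{abnorm}
\|\omega^{1/2}\alpha\,\omega^{-1/2}\|\le C^n\,,\qquad\|\omega^{1/2}\beta\|_{\HS}\le C^n\kappa^{-N}
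\ee
for $n\ge1$, with a new constant $C$ depending on $N$.

We use the following facts \cite{Sha62}, \cite[Section~9]{Nee10}. \emph{A Bogoliubov transformation with Hilbert--Schmidt $\beta$ is implemented by a unitary on Fock space, unique up to a phase. These unitaries form a Banach Lie group acting strongly continuously, and it is a central extension by $U(1)$ of the group of such transformations. Its Lie algebra consists of the operators $-\I(Q+\rho)$, where $\rho\in\RRR$ and $Q$ is a symmetric normal-ordered quadratic expression with bounded $a^*a$ part and Hilbert--Schmidt $aa$ part. The bracket is the commutator.}

\begin{lemma}\label{lemma:phase}
There are unitaries $S(V)$ with $S(V)^*aS(V)=a^{\rm out}$ that satisfy Assumption~\ref{ass:S}.
\end{lemma}

\begin{proof}
In this proof $h,h'$ denote arbitrary elements of $\Pot$, and $\partial_h$ is the derivative with respect to $V$ in the direction $h$. Put
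\[
Q_V(h)=\tfrac12\int h\,{:}\phi_V^2{:}\,\D^4x\,,\qquad
b_h(k,p)=\int h\,\varphi_k\varphi_p\,,\qquad c_h(k,p)=\int h\,\bar\varphi_k\varphi_p\,,
\]
with normal ordering in $a,a^*$. The kernels $b_h$ and $c_h$ of $Q_V(h)$ obey bounds like \eqref{abbound}, and so do their parameter derivatives. So $-\I Q_V(h)$ is an element of the Lie algebra depending smoothly on parameters in $V$ and $h$.

Let $\Delta_V^\ret,\Delta_V^\adv$ be the Green functions of \eqref{KG}. We have
\be\label{green}
\partial_h\varphi_k=-\Delta^\ret_V(h\varphi_k)\,,\qquad
(\Delta_V^\ret-\Delta_V^\adv)(x,y)=-2\Im\int\D^3p\,\varphi_p(x)\bar\varphi_p(y)\,.
\ee
These identities give $\partial_ha^{\rm out}=-\I[a^{\rm out},Q_V(h)]$. Thus $-\I Q_V(h)$ projects to the logarithmic derivative of the Bogoliubov transformation. We look for real numbers $\rho_V(h)$, linear in $h$, such that
\be\label{transport}
S(V)^{-1}\partial_hS(V)=-\I\bigl(Q_V(h)+\rho_V(h)\bigr)\,,\qquad S(0)=I\,,
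\ee
can be solved. The integrability condition holds automatically modulo the center, because the Bogoliubov transformations exist. Its central part is obtained by taking the vacuum expectation value, and reads
\be\label{flat}
\partial_{h'}\rho_V(h)-\partial_h\rho_V(h')=\I\scp{\Omega}{[Q_V(h'),Q_V(h)]\Omega}=\Im\iint b_h\bar b_{h'}\,\D^3k\,\D^3p\,.
\ee
Call the right side $\Phi_V$. We set $\rho=\rho'+\rho''$, where $\rho'$ will account for $\Phi_0$ and $\rho''$ for $\Phi_V-\Phi_0$.

Let $W_\mu$ and $\Delta^\ret_\mu$ be the two-point function and the retarded Green function of the free field with squared mass $\mu$. In four dimensions, $W_{\kappa^2}^2=\int_{4\kappa^2}^\infty\varrho(\mu)W_\mu\,\D\mu$ with the bounded density $\varrho(\mu)=(16\pi^2)^{-1}(1-4\kappa^2/\mu)^{1/2}$. Define
\[
\rho'_V(h)=-\tfrac12\int_{4\kappa^2}^\infty\D\mu\,\varrho(\mu)\int h\,\bigl(\Delta^\ret_\mu V-\mu^{-1}V\bigr)\,\D^4x\,.
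\]
The bracket equals $-\mu^{-1}\Delta_\mu^\ret\Box V=O(\mu^{-3/2})$, so the integral converges. The term $\mu^{-1}hV$ is symmetric in $h$ and $V$. Hence, by \eqref{green} for the free fields,
\[
\partial_{h'}\rho'(h)-\partial_h\rho'(h')=\Im\iint h(x)h'(y)\,W_{\kappa^2}(x-y)^2=\Phi_0\,.
\]
Next define
\[
\rho''_V(h)=\tfrac12\int\D^3k\int h\,|e_k|^2\bigl(|w_k|^2-1-2\Re w_k^{(1)}\bigr)\,\D^4x\,.
\]
By Lemma~\ref{lemma:modes}(b) the $k$ integrand is $O(\omega_k^{-4})$, as are its parameter derivatives. For $n_k(h)=\frac12\int h|\varphi_k|^2$, \eqref{green} gives
\begin{align*}
\partial_{h'}n_k(h)-\partial_hn_k(h')&=-\Re\int h\,\bar\varphi_k\,(\Delta^\ret_V-\Delta^\adv_V)(h'\varphi_k)\\
&=\int\D^3p\ \Im\bigl(b_h\bar b_{h'}+c_h\bar c_{h'}\bigr)(k,p)\,.
\end{align*}
The subtractions in $\rho''$ remove the value of this expression at $V=0$. After integration over $k$, the terms with $b$ therefore give $\Phi_V-\Phi_0$. The terms with $c$ leave the function
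\[
d(k,p)=\Im(c_h\bar c_{h'})\big|_V-\Im(c_h\bar c_{h'})\big|_{V=0}\,.
\]
It is antisymmetric in $(k,p)$. By Lemma~\ref{lemma:modes}(b) it is $O\bigl(\omega_k^{-3}(1+|k-p|)^{-N}\bigr)$ for every $N$. Its integral over $\{|k|\le K\}\times\RRR^3$ thus equals its integral over $\{|k|\le K<|p|\}$, which is $O(1/K)$. Letting $K\to\infty$ proves \eqref{flat}.

Define $S(V)$ by solving \eqref{transport} along the segment from $0$ to $V$. By \eqref{flat}, \eqref{transport} then holds in all directions. Property (iii) follows from the continuous dependence of solutions on parameters. Property (i) holds because $Q$, $\rho'$, and $\rho''$ are covariant; note that $|e_k|^2\D^3k$ is the invariant measure on the mass shell.

Finally, the right side of \eqref{transport} depends on $V$ only in $J^-(\supp h)$. Solving \eqref{transport} along the segment from $V$ to $V+V_2$ shows that $S(V)^{-1}S(V+V_2)$ is unchanged when $V$ is replaced by $V+V_1$ with $\supp V_1\cap J^-(\supp V_2)=\emptyset$. This is (ii).
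\end{proof}

\begin{proofthm}{thm:KG}
Lemma~\ref{lemma:phase} gives Assumption~\ref{ass:S}. From the identity $\|H^{1/2}S(V)\psi\|^2=\int\D^3p\,\omega_p\|a^{\rm out}(p)\psi\|^2$ we obtain
\[
\|H^{1/2}S(V)\psi\|\le\|\omega^{1/2}\alpha\,\omega^{-1/2}\|\,\|H^{1/2}\psi\|+\|\omega^{1/2}\beta\|_{\HS}\,\|(\hat N+1)^{1/2}\psi\|\,.
\]
Since $\hat N\le H$, Assumption~\ref{ass:H} follows from \eqref{abnorm}. For $\psi=\Omega$ the right side is at most $C^n\kappa^{-N}$. In the proof of Theorem~\ref{thm:energy}, the set of possible functions $\pm f_j/\kappa$ is bounded independently of $\kappa$. The integrand of \eqref{Edef} is therefore at most $(2C^2)^n\kappa^{-2N}$, which proves \eqref{vacuum}.
\end{proofthm}

From now on we choose $\theta$ so that $\E^{\I\theta}\scp{\Omega}{S(f)\Omega}$ and $\E^{-\I\theta}\scp{\Omega}{S(-f)\Omega}$ have the same argument. Since $\|\hat N^{1/2}S(\pm f)\Omega\|=\|\beta\|_{\HS}$, there is then a number $z$ of modulus one with
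\be\label{calib}
z\,\E^{\pm\I\theta}S(\pm f)\Omega=\Omega+O(\kappa^{-N})\,.
\ee
In particular, an isolated test of the vacuum yields a flash with probability $O(\kappa^{-N})$.

\subsection{The Non-Relativistic Limit}\label{sec:NR}

Write $x=(ct,q)$ and $\kappa=mc$. Replace $\nu,T,T'$ by $\nu/c,cT,cT'$, and set $\gamma=(1-v_*^2/c^2)^{-1/2}$ for a fixed speed $v_*$. Let $\Sigma_0=\{t=0\}$ and $V=0$. Take a standard datum in which $\psi$ and the times, positions, and velocities of the seeds do not depend on $c$. For particle positions $r_i\in\RRR^3$ put
\[
\hat N_q=\sum_ig(r_i-q)\,,\qquad g(r)=\tfrac12\int h(x^0,r)\,\D x^0\,.
\]
The function $g$ is supported in the ball of radius $\sigma$.

The \emph{limit process} is defined as follows. Points are sprinkled with intensity $\nu\,\D t\,\D^3q$. A flash at $(t',q')$ with velocity $v'$ is a parent of $(t,q)$ if
\[
T\le t-t'\le T'\,,\qquad|q-q'-v'(t-t')|\le v_*(t-t')\,.
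\]
A sprinkled point with parents is an instantaneous test, with velocity $\sum(q-q')/\sum(t-t')$, summed over the parents. Its collapse operators are $\cos\hat N_q$ for no flash and $\sin\hat N_q$ for a flash. Between tests, the wave function obeys the free Schr\"odinger equation for bosons of mass $m$.

\begin{thm}\label{thm:NR}
Fix $\tau>0$. As $c\to\infty$, the joint distribution of the bases and outcomes of the tests with $t\le\tau$ converges in total variation to that of the limit process. For almost every sprinkling and every choice of outcomes, the operator \eqref{Ldef} converges strongly, up to a phase, to the time-ordered product of the limit process's collapse operators in the Heisenberg picture.
\end{thm}

\begin{proof}
By the first inequality in \eqref{convex}, each generation raises the largest rapidity by at most $\operatorname{artanh}(v_*/c)$. The number of generations before $\tau$ is bounded. So, for large $c$, all these tests have bounded speeds, and their bases lie in a bounded subset of $(t,q)$-space that does not depend on $c$. We need to sprinkle only this set, and the Poisson measure is then the same for all $c$.

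Almost every sprinkling has distinct times, all different from $\tau$. Almost surely, too, no point satisfies one of the limiting parent inequalities with equality, for any of the finitely many patterns of earlier outcomes. Fix such a sprinkling. The conditions \eqref{parent} and the velocity of \eqref{frame} converge to their Galilean counterparts, and tips converge to bases. By induction in time, for large $c$ the same points are tests as in the limit process, and their velocities converge. Their frames tend to $e_0$ and their durations $2\sigma u^0/c$ tend to $0$. By \eqref{causal}, the operator \eqref{Ldef} is then the time-ordered product of the operators \eqref{onetest}.

Consider a test based at the origin. Its profile is $\kappa h_c$ with $h_c\to h$ in $\Pot$. By \eqref{ab} and Lemma~\ref{lemma:modes}(c), the kernel of $\alpha-1$ converges pointwise to
\[
(2\pi)^{-3}\int\E^{-\I(p-k)q}\bigl(\E^{-\I g(q)}-1\bigr)\,\D^3q\,.
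\]
By \eqref{abbound}, it follows that $\alpha\to\E^{-\I g}$ strongly and $\|\beta\|_{\HS}\to0$. The Weyl operators $\mathcal W(\chi)$ are strongly continuous in $\chi\in L^2(\RRR^3)$, and
\[
S(\kappa h_c)\,\mathcal W(\chi)\,\Omega=\mathcal W(\alpha\chi+\beta\bar\chi)\,S(\kappa h_c)\,\Omega\,.
\]
By covariance, \eqref{calib} holds for $\kappa h_c$ as well, and the vectors $\mathcal W(\chi)\Omega$ span a dense subspace. Arguing in the same way for $-h_c$, we obtain
\[
z\,\E^{\pm\I\theta}S(\pm\kappa h_c)\to\E^{\mp\I\hat N_0}\quad\text{strongly.}
\]
Thus $zL_0\to\cos\hat N_0$ and $zL_1\to-\I\sin\hat N_0$.

For a test based at $(t,q)$ we conjugate with a translation. The time translation is $\E^{-\I mc^2t\hat N}$ times a unitary that converges strongly to the free Schr\"odinger evolution. The first factor is a phase on each particle number sector and the limiting operators preserve these sectors, so it drops out in the limit. Strong convergence of contractions passes to finite products, which proves the second claim. The probability densities in \eqref{Pdef} therefore converge almost everywhere, and Scheff\'e's lemma proves the first claim.
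\end{proof}

Where points have parents, the limit process has the flash rate operator
\be\label{Lambda}
\Lambda(q)=\nu\sin^2\hat N_q\,,
\ee
in which the seeds and velocities no longer appear. For $T'=\infty$ this includes the entire cone of speed $v_*$ issuing from each seed, after the delay $T$. Consider matter well inside such a cone. On configurations of $n$ particles more than $2\sigma$ apart,
\[
\Lambda(q)=\nu\sum_{i=1}^n\sin^2g(r_i-q)\,,\qquad\int\Lambda(q)\,\D^3q=n\lambda\,,\qquad\lambda=\nu\int\sin^2g\,.
\]
These are the GRW flash rates for identical particles \cite{DS95,Tum05}, with a compactly supported profile in place of the Gaussian. A flash at $q$ removes every configuration that has no particle within distance $\sigma$ of $q$. So a superposition of two distant locations of such a body collapses at the amplified rate $n\lambda$, with the Born weights.

On average, a test acts as $\E^{\I\hat N_q}$ or $\E^{-\I\hat N_q}$ with equal probability. Hence the energy grows at the rate $\frac{\nu}{2m}\int|\nabla g|^2$ per particle. The coherence between configurations $r$ and $r'$ decays at the rate $\nu\int\bigl(1-\cos(N_q(r)-N_q(r'))\bigr)\D^3q$, where $N_q(r)$ is the value of $\hat N_q$ at $r$. To second order in $g$, this is the decay rate of continuous spontaneous localization \cite{GPR90}.

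\section{Flash Theories Without Seeds}

Could one do without the seeds? If the law is started on a spacelike hyperplane, the normal of the hyperplane can serve as a seed in disguise. A null hyperplane offers no such frame. We therefore consider flashes in the half-space
\[
Y=\{x^+>0\}\,,\qquad x^\pm=x^0\pm x^1\,,
\]
whose distribution is determined by a quantum state alone. Here we use the usual axioms for local observables in place of Assumption~\ref{ass:S}.

\begin{ass}\label{ass:net}
Each double cone $O$ has a von Neumann algebra $\Alg(O)$ on $\Hilbert$. These algebras are isotonic, commute at spacelike separation, and transform covariantly under $\alpha_g=U(g)\cdot U(g)^*$, where $U$ is strongly continuous and satisfies the spectrum condition. There is an invariant unit vector $\Omega$, unique up to a phase among translation invariant unit vectors. It is cyclic for every $\Alg(O)$ (the Reeh--Schlieder property).
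\end{ass}

Let $G$ be a POVM on the locally finite point configurations in $Y$. Write $\Num(K)$ for the number of points in $K$, $|K|$ for the volume of $K$, and $\EEE_\psi$ for the expectation with respect to $\scp{\psi}{G(\cdot)\psi}$.

\begin{thm}\label{thm:nogo}
Under Assumption~\ref{ass:net}, suppose that:
\begin{itemize}
\item[(i)] $\alpha_g(G(E))=G(gE)$ for all events $E$ and all Poincar\'e transformations $g$ with $gY=Y$;
\item[(ii)] if $E$ concerns the points in a compact set $K\subset Y$, and $\overline O$ is disjoint from $J^-(K)\cup\overline Y$, then $G(E)$ commutes with $\Alg(O)$;
\item[(iii)] $\EEE_\Omega\,\Num(K)<\infty$ for compact $K\subset Y$.
\end{itemize}
Then there is a constant $\lambda$ such that
\[
\EEE_\psi\,\Num(K)=\lambda|K|
\]
for every unit vector $\psi$ and every Borel set $K\subseteq Y$.
\end{thm}

So the flashes are on average as dense in empty space as in a solid body. Hypothesis (ii) is the form of no-signaling established in Theorem~\ref{thm:exist}(d), with $Y$ in place of $J^+(\Sigma_0)$. The theorem applies in particular to every Poincar\'e covariant POVM for flashes in all of $\MMM$ that commutes with spacelike separated observables and has a finite flash density in the vacuum.

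The idea of the proof is this. Suppose a flash at $x$ were correlated with an observable $B$. By symmetry, it would be equally correlated with many Lorentz transforms of $B$ about $x$. These are almost independent in the vacuum, so a simultaneous deviation of all of them is far rarer than the flash itself.

We need some preparation. Let $\mathcal G$ be the group generated by the translations along $\partial Y$ and the boosts $x^\pm\mapsto\E^{\pm\eta}x^\pm$. It acts simply transitively on $Y$ and preserves volume. Hence every $\mathcal G$-invariant Radon measure on $Y$ is a multiple of the volume. In particular, $\EEE_\Omega\,\Num(K)=\lambda|K|$ for some $\lambda$.

Let $\overline O\subset\{x^+<0\}$, and let $Y_O$ be the open set of $x\in Y$ with $J^-(x)\cap\overline O=\emptyset$. For $B\in\Alg(O)$ and $K$ relatively compact in $Y_O$, put
\be\label{mdef}
m(K,B)=\sum_{j=1}^\infty j\,\scp{\Omega}{G(\Num(K)=j)\,B\,\Omega}\,.
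\ee
By (ii), $|m(K,B)|\le\lambda|K|\,\|B\|$. So $m(\cdot,B)$ is a measure with a bounded density $\rho(x,B)$. By (i),
\be\label{mcov}
m(gK,\alpha_gB)=m(K,B)\qquad\text{if }gY=Y\,.
\ee
Let $\Alg_\infty(O)$ be the $*$-algebra of operators $B$ that belong to a double cone with closure in $O$ and for which $g\mapsto\alpha_gB$ is smooth in norm. Smoothing over the group shows that $\Alg_\infty(O)\Omega$ is dense. For $B\in\Alg_\infty(O)$, \eqref{mcov} shows that $\rho(g\,\cdot,B)\to\rho(\cdot,B)$ locally in $L^\infty$ as $g\to1$ in $\mathcal G$. Averages of $\rho$ over small neighborhoods of $1\in\mathcal G$ are continuous and converge locally uniformly, so we may take $\rho(\cdot,B)$ to be continuous.

Let $e$ be the future-pointing null vector with $e^-=1$ and $e^+=e^2=e^3=0$. Put $\delta A=\frac{\D}{\D s}\alpha_{se}A\big|_{s=0}$.

\begin{lemma}\label{lemma:key}
Let $x_0\in Y_O$, and suppose that $\ell<x_0^+-x^+<\frac98\ell$ for some $\ell>0$ and all $x\in O$. Then $\rho(x_0,\delta^{11}A)=0$ for all $A\in\Alg_\infty(O)$.
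\end{lemma}

\begin{proof}
We may assume $A=A^*$. Put $B=\delta^{11}A$. Use coordinates centered at $x_0$, with transverse components $y,z$. The null rotations
\[
\Gamma_v(x^+,x^-,y,z)=(x^+,\ x^-+2vy+v^2x^+,\ y+vx^+,\ z)
\]
form a one-parameter group of Lorentz transformations. They fix $x_0$ and $e$, and they preserve $Y$.

For $p,q\in O$ and $|s|\le\ell v^2$, the vector $\xi=\Gamma_vp-q-se$ satisfies
\[
|\xi^+|\le\tfrac18\ell\,,\qquad|\xi^-|\le\tfrac{17}{8}\ell v^2+O(|v|)\,,\qquad|\xi^y|\ge\ell|v|-O(1)\,.
\]
Thus $\xi\cdot\xi\le(\tfrac{17}{64}-1)\ell^2v^2+O(|v|)$, which is negative for large $|v|$. For a large integer $n$ and $j=1,\ldots,n$, define
\[
A_j=\alpha_{\Gamma_{jn}}A\,,\qquad B_j=\alpha_{\Gamma_{jn}}B=\delta^{11}A_j\,,\qquad\bar B=\frac1n\sum_{j=1}^nB_j\,.
\]
Then the $B_j$ commute with each other, and $\alpha_{se}A_j$ commutes with $B_i$ for $i\ne j$ and $|s|\le\ell n^2$.

We first bound the fluctuations of $\bar B$, by an analyticity argument familiar from the cluster theorem \cite{Fre85}. Let $X$ be a product of operators $B_i$ with $i\ne j$. By the spectrum condition, $s\mapsto\scp{\Omega}{X\,U(se)A_j\Omega}$ extends analytically to one half-plane and $s\mapsto\scp{\Omega}{A_jU(-se)X\,\Omega}$ to the other. Both are bounded by $\|X\|\,\|A\|$, and they agree for real $|s|\le\ell n^2$. Together they define an analytic function on the disk of radius $\ell n^2$. Cauchy's estimate gives
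\be\label{single}
|\scp{\Omega}{XB_j\Omega}|\le11!\,(\ell n^2)^{-11}\,\|X\|\,\|A\|\,.
\ee
Expand $\bar B^{44}$ into $n^{44}$ products, each with weight $n^{-44}$. If some index occurs exactly once in a product, then its expectation is $O(n^{-22})$ by \eqref{single}. The number of other products is $O(n^{22})$. Hence
\be\label{moment}
\scp{\Omega}{\bar B^{44}\Omega}=O(n^{-22})\,.
\ee

Now let $K_n$ be the closed coordinate ball of radius $n^{-5}$ about $x_0$, so that $|K_n|$ is a constant times $n^{-20}$. Since $\|\Gamma_v\|=O(n^4)$ for $|v|\le n^2$, all sets $\Gamma_{jn}^{-1}K_n$ lie within distance $O(1/n)$ of $x_0$. By \eqref{mcov} and the continuity of $\rho$,
\be\label{conv}
\frac1n\sum_{j=1}^n\frac{m(K_n,B_j)}{|K_n|}\to\rho(x_0,B)\qquad(n\to\infty)\,.
\ee
By (ii), $\bar B$ commutes with the operators $G(\Num(K_n)=j)$ for large $n$. So $\bar B$ and $\Num(K_n)$ have a joint probability distribution in the state $\Omega$, and the left side of \eqref{conv} equals $\EEE[\Num(K_n)\bar B]/|K_n|$. For $\varepsilon>0$ and $L>0$,
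\be\label{split}
\bigl|\EEE[\Num(K_n)\bar B]\bigr|\le\varepsilon\lambda|K_n|+\|B\|\,L\,\PPP(|\bar B|>\varepsilon)+\|B\|\,\EEE\bigl[\Num(K_n)1_{\Num(K_n)>L}\bigr]\,.
\ee
By \eqref{moment}, the middle term is $O(n^{-22})=o(|K_n|)$.

For the last term, fix a compact neighborhood $K^*\subset Y$ of $x_0$, and let $g_x\in\mathcal G$ carry $x_0$ to $x$. The measure
\[
K\mapsto\EEE_\Omega\int_K1_{\Num(g_xK^*)>L}\ \Num(\D x)
\]
is $\mathcal G$-invariant, so it equals $\lambda_L|K|$ for some $\lambda_L$. By dominated convergence, $\lambda_L\to0$ as $L\to\infty$. For large $n$ we have $K_n\subseteq g_xK^*$ for all $x\in K_n$, so the last term of \eqref{split} is at most $\|B\|\lambda_L|K_n|$.

Therefore $|\rho(x_0,B)|\le\varepsilon\lambda+\|B\|\lambda_L$. Let $\varepsilon\to0$ and $L\to\infty$.
\end{proof}

\begin{proofthm}{thm:nogo}
Given a point of $Y$, choose a point of $\{x^+<0\}$ spacelike to it. For a small enough ball $K^*$ about the first point and a small enough double cone $O$ about the second, the hypotheses of Lemma~\ref{lemma:key} hold for all $x_0\in K^*$. They continue to hold for $O+se$ with $s\ge0$, because $e^+=0$ and $J^-(x_0)$ is a past set.

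Let $K\subseteq K^*$ be a Borel set and $A\in\Alg_\infty(O)$. By Lemma~\ref{lemma:key}, the bounded function $s\mapsto m(K,\alpha_{se}A)$ on $[0,\infty)$ has vanishing eleventh derivative. So it is constant.

The vectors invariant under all $U(se)$ have energy-momentum on the ray $[0,\infty)e$. Rotations carry the spectral projection of $(0,\infty)e$ into uncountably many mutually orthogonal projections, so it vanishes by separability. Thus the invariant vectors are the multiples of $\Omega$. By the mean ergodic theorem, the averages of $U(se)A\Omega$ over $s\ge0$ converge to $\scp{\Omega}{A\Omega}\,\Omega$. Averaging \eqref{mdef} and using dominated convergence,
\[
m(K,A)=\lambda|K|\,\scp{\Omega}{A\Omega}\,.
\]
Replace $A$ by $A^*A$ and use (ii). We obtain
\be\label{form}
\sum_{j=1}^\infty j\,\scp{\psi}{G(\Num(K)=j)\,\psi}=\lambda|K|\,\|\psi\|^2
\ee
for all $\psi$ in the dense subspace $\Alg_\infty(O)\Omega$. The partial sums of $\sum_jj\,G(\Num(K)=j)$ are therefore bounded by $\lambda|K|\,I$. So the left side of \eqref{form} is a bounded quadratic form, and \eqref{form} holds for all $\psi$. Countably many balls $K^*$ cover $Y$, which completes the proof.
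\end{proofthm}

\section{Outlook}

\subsection{Other Approaches to Relativistic Collapse Theories}

\underline{\textit{Tumulka}} \cite{Tum06,Tum09,Tum20} provides the seeds, the idea of reading a frame from earlier flashes, and the formulation through a history POVM. His collapse operators are functions of particle positions on hyperboloids. Those of the present theory are built from local scattering operators, so they make sense when particles are identical or can be created.

\medskip

\underline{\textit{Piccione}} \cite{Pic23,Pic26} is closest to our construction. He sprinkles points, couples a qubit at each point to a local scalar field, and counts one of the qubit's outcomes as a flash. Our signs $s_j$ are the values of his coupling variable, and our limit process is essentially his non-relativistic model. His relativistic smearing function is Lorentz invariant and extends over the past light cone. To keep the vacuum stable he modifies the evolution so that it is no longer positive, and he leaves open whether there are enough states for which all probabilities are nonnegative. Here the frame rule \eqref{frame} permits compactly supported profiles, and every state yields a probability distribution.

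\medskip

\underline{\textit{Bedingham}} \cite{Bed11} takes the smearing frame from an expectation value of the energy-momentum tensor and introduces a nonstandard quantum field. Our frames depend only on flashes, which is why the law is given by a POVM. Poisson-distributed collapses with compactly supported smearing functions also appear in \cite{JKS}. The use of causal factorization to obtain non-signaling measurements of quantum fields is developed in \cite{FV20}.

\medskip

\underline{\textit{Myrvold}} \cite{Myr17} shows that a Markovian theory with standard fields and an exactly stable vacuum is deterministic. He argues that the vacuum must be stable because an invariant state cannot produce a finite, nonzero amount of energy. Our initial data are never invariant, since they include seeds, and the vacuum is excited by the finite amount \eqref{vacuum}. Theorem~\ref{thm:nogo} constrains the flashes without any assumption on what happens to the state. It is related to Wizimirski's theorem that a covariant field of bounded operators at points is trivial \cite{Wiz66}, but it does not assume that a flash rate operator exists at a point. It is also in the spirit of the theorem that a Poisson sprinkling singles out no frame \cite{BHS09}.

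\subsection{Open Questions}

The constant in the proof of Theorem~\ref{thm:energy} is crude, and the resulting bound grows exponentially with the volume of the region. A bound on the rate of energy increase that is independent of the volume would allow a direct comparison with experiment at finite $c$. It would also be of interest to admit infinitely many seeds, as cosmology requires, and to verify Assumptions~\ref{ass:S} and \ref{ass:H} for the interacting models of constructive field theory in lower dimensions. Finally, Theorem~\ref{thm:nogo} concerns the mean density of flashes. We do not know whether its hypotheses force the entire distribution to be independent of the state.

\begin{thebibliography}{99}

\bibitem{BFR} D. Bahns, K. Fredenhagen, K. Rejzner: Local nets of von Neumann algebras in the sine-Gordon model. arXiv:1712.02844.

\bibitem{Bed11} D. J. Bedingham: Relativistic state reduction dynamics. \textit{Found. Phys.} \textbf{41}, 686 (2011).

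\bibitem{Bell87} J. S. Bell: Are there quantum jumps? In \textit{Speakable and Unspeakable in Quantum Mechanics}. Cambridge University Press (1987).

\bibitem{Bel76} J. Bellissard: Quantized fields in external field II. Existence theorems. \textit{Commun. Math. Phys.} \textbf{46}, 53 (1976).

\bibitem{BS} N. N. Bogoliubov, D. V. Shirkov: \textit{Introduction to the Theory of Quantized Fields}. Interscience (1959).

\bibitem{BHS09} L. Bombelli, J. Henson, R. D. Sorkin: Discreteness without symmetry breaking: a theorem. \textit{Mod. Phys. Lett. A} \textbf{24}, 2579 (2009).

\bibitem{BF21} D. Buchholz, K. Fredenhagen: Dynamical C*-algebras and kinetic perturbations. \textit{Ann. Henri Poincar\'e} \textbf{22}, 1001 (2021).

\bibitem{DS95} C. Dove, E. J. Squires: Symmetric versions of explicit wavefunction collapse models. \textit{Found. Phys.} \textbf{25}, 1267 (1995).

\bibitem{EG73} H. Epstein, V. Glaser: The role of locality in perturbation theory. \textit{Ann. Inst. H. Poincar\'e A} \textbf{19}, 211 (1973).

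\bibitem{FV20} C. J. Fewster, R. Verch: Quantum fields and local measurements. \textit{Commun. Math. Phys.} \textbf{378}, 851 (2020).

\bibitem{Fre85} K. Fredenhagen: A remark on the cluster theorem. \textit{Commun. Math. Phys.} \textbf{97}, 461 (1985).

\bibitem{GPR90} G. C. Ghirardi, P. Pearle, A. Rimini: Markov processes in Hilbert space and continuous spontaneous localization of systems of identical particles. \textit{Phys. Rev. A} \textbf{42}, 78 (1990).

\bibitem{GRW86} G. C. Ghirardi, A. Rimini, T. Weber: Unified dynamics for microscopic and macroscopic systems. \textit{Phys. Rev. D} \textbf{34}, 470 (1986).

\bibitem{JKS} B. A. Ju\'arez-Aubry, B. S. Kay, D. Sudarsky: Generally covariant dynamical reduction models and the Hadamard condition. arXiv:1708.09371.

\bibitem{LM96} E. Langmann, J. Mickelsson: Scattering matrix in external field problems. \textit{J. Math. Phys.} \textbf{37}, 3933 (1996).

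\bibitem{MOSW26} R. Muci\~no, E. Okon, D. Sudarsky, M. Wiedemann: Demystifying relativistic quantum collapse. arXiv:2608.26474.

\bibitem{Myr17} W. C. Myrvold: Relativistic Markovian dynamical collapse theories must employ nonstandard degrees of freedom. \textit{Phys. Rev. A} \textbf{96}, 062116 (2017). arXiv:1709.03219.

\bibitem{Nee10} K.-H. Neeb: Semibounded representations and invariant cones in infinite dimensional Lie algebras. \textit{Confluentes Math.} \textbf{2}, 37 (2010).

\bibitem{Pe90} P. Pearle: Toward a relativistic theory of statevector reduction. In A. I. Miller (ed.), \textit{Sixty-Two Years of Uncertainty}. Plenum (1990).

\bibitem{Pe15} P. Pearle: Relativistic dynamical collapse model. \textit{Phys. Rev. D} \textbf{91}, 105012 (2015).

\bibitem{Pic23} N. Piccione: A proposal for a new kind of spontaneous collapse model. arXiv:2308.04415.

\bibitem{Pic26} N. Piccione: A flash-based relativistic collapse model for quantum fields. arXiv:2610.10980.

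\bibitem{Sha62} D. Shale: Linear symmetries of free boson fields. \textit{Trans. Amer. Math. Soc.} \textbf{103}, 149 (1962).

\bibitem{Tum06} R. Tumulka: A relativistic version of the Ghirardi--Rimini--Weber model. \textit{J. Stat. Phys.} \textbf{125}, 821 (2006). arXiv:quant-ph/0406094.

\bibitem{Tum05} R. Tumulka: On spontaneous wave function collapse and quantum field theory. \textit{Proc. R. Soc. A} \textbf{462}, 1897 (2006). arXiv:quant-ph/0508230.

\bibitem{Tum09} R. Tumulka: The point processes of the GRW theory of wave function collapse. \textit{Rev. Math. Phys.} \textbf{21}, 155 (2009). arXiv:0711.0035.

\bibitem{Tum20} R. Tumulka: A relativistic GRW flash process with interaction. arXiv:2002.00482.

\bibitem{Tum24} R. Tumulka: The Ghirardi--Rimini--Weber theory of wave function collapse: principles and recent developments. Talk, in part on joint work with R. Kaimal, 19th Colloquium on Mathematics and Foundations of Quantum Theory (October 2024).

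\bibitem{Wiz66} Z. Wizimirski: On the existence of a field of operators in the axiomatic quantum field theory. \textit{Bull. Acad. Polon. Sci.} \textbf{14}, 91 (1966).

\end{thebibliography}

\end{document}
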